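\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,changepage,parskip}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\step}{$\blacktriangleright$\ }
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\polylog}{polylog}

\title{\large\textbf{The Cost of Hamiltonian Simulation\\ without Time Reversal}}
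\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many times one must run the evolutions
$e^{-itH_j}$ of unknown Hamiltonians, forward in time only, in order to simulate their sum.
For two terms of norm at most one, time $T\ge1$ and error $\eps$, the answer is
$\Theta(T^{3/2}/\sqrt\eps)$. Thus no quantum algorithm beats Strang's splitting, whatever
its use of ancillas, controlled evolutions, measurements or randomness. With time reversal
$T\polylog(T/\eps)$ calls suffice, so the gap in precision is exponential. The same bound
holds for sums of black-box Lindbladians. We also show that a nearly linear algorithm must
reverse time for a nearly linear duration, and we find the optimal length of random forward
product formulas for any number of terms with any weights.
\end{abstract}

A basic task in quantum simulation is to build the evolution under a sum of Hamiltonians out
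of the evolutions under its terms \cite{Llo}. The standard tool is Strang's splitting
\cite{Str}: if $\norm A,\norm B\le1$, then
\[ \big(e^{-iTA/2n}\,e^{-iTB/n}\,e^{-iTA/2n}\big)^n=e^{-iT(A+B)}+O(T^3/n^2), \]
so error $\eps$ costs $O(T^{3/2}/\sqrt\eps)$ exponentials. Much faster methods exist.
Suzuki's formulas \cite{Suz} cost $T(T/\eps)^{o(1)}$ \cite{BACS}. Multiproduct formulas cost
$T\polylog(T/\eps)$ \cite{LKW}, and Murota, Dai and Koczor recently obtained such a bound
without ancillas \cite{MDK}.

All these faster methods run the terms backwards in time. This is not an option when the
terms are the native dynamics of an uncharacterized device, nor for open systems, as Childs
and Li point out \cite[\S2.3]{CL}. For product formulas there is a classical obstruction:

\begin{thm*}[Sheng \cite{She}, Suzuki \cite{Suz}]
A real product formula for $e^{t(A+B)}$ of order at least $3$ has a negative time step.
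\end{thm*}

Sheng's version also covers convex combinations of formulas. A quantitative version is
contained in Bodart's work on the Engel group \cite[\S4.1]{Bod}: in the present language, a
forward formula with $k$ factors gets the coefficient of one double commutator wrong by
$\Omega(T^3/k^2)$.

These statements concern Taylor coefficients of formulas. They do not apply to an algorithm
that makes different formulas interfere with complex amplitudes, or that probes the terms
and adapts. The lower bounds known for general algorithms \cite{BACS,BCCKS,ZAH} hold equally
well with time reversal, so for a fixed number of terms they cannot exceed
$T\polylog(T/\eps)$. Inverses have recently been shown to be necessary for the quadratic
speedups in amplitude amplification and estimation \cite{TW} and in Hamiltonian testing
\cite{ACCGL,ELZ}. For simulation, the following questions have to our knowledge remained
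open.

\begin{adjustwidth}{3mm}{3mm}
\textbf{Question 1.} Is the second-order barrier a limitation of product formulas, or of all
quantum algorithms that do not reverse time?

\textbf{Question 2.} For many terms, randomization improves on Strang's splitting without
reversing time \cite{Cam,COS}. How large can this improvement be?
\end{adjustwidth}

We answer both, with matching upper and lower bounds.

\textbf{Setup.} Fix $L\ge2$ and weights $h_1\ge\dots\ge h_L>0$ of sum $1$, and put
$\rho=1-h_1$. The unknowns are Hermitian matrices $H_1,\dots,H_L$ on $\CC^d$ with
$\norm{H_j}\le1$, and $H=\sum_jh_jH_j$. An \emph{algorithm with $k$ queries} is a circuit
\[ V=U_kO_kU_{k-1}\cdots U_1O_1U_0 \quad\text{on }\CC^d\otimes\mathcal W,\qquad
   O_s=\sum_w e^{-i\,t(s,w)\,H_{j(s,w)}}\otimes\ket w\bra w . \]
Here $w$ runs over an orthonormal basis of a finite-dimensional workspace $\mathcal W$. The
unitaries $U_s$, labels $j(s,w)$ and real durations $t(s,w)$ are arbitrary, but do not depend
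on the $H_j$. The workspace starts in a fixed state and is discarded at the end. The
algorithm has \emph{error $\eps$} if, for all $H_1,\dots,H_L$, the resulting channel is within
$\eps$ of conjugation by $e^{-iTH}$ in diamond norm. Its \emph{reversed time} is
\[ \Delta=\sum_{s=1}^k\max_w\,\max\{0,-t(s,w)\}, \]
and it is \emph{forward} if $\Delta=0$. Let $Q(T,\eps)$ be the least $k\ge1$ such that, for
every $d$, some forward algorithm with $k$ queries has error $\eps$.

The model is generous. A query of any duration costs $1$, it may be controlled, and its label
and duration may be in superposition. Random choices and adaptive measurements are included
by purification. Throughout, $\lesssim$ and $\asymp$ hide absolute constants, independent in
particular of $L$ and of the weights.

\begin{mthm}\label{thm:main}
For all $T>0$ and $0<\eps\le\frac1{20}$,
\[ Q(T,\eps)\asymp 1+\min\left\{\frac{\rho^2T^2}{\eps},\ \frac{\rho\,T^{3/2}}{\sqrt\eps}\right\}. \]
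\end{mthm}

For two terms of equal weight and $T\ge1$, this is the cost of Strang's splitting. It also
settles the black-box cost of adding two dissipative dynamics:

\begin{mcor}
Let $T\ge1$ and $0<\eps\le\frac1{20}$. Suppose we may apply the channels $e^{t\mathcal L_1}$
and $e^{t\mathcal L_2}$, $t\ge0$, of unknown Lindbladians with
$\norm{\mathcal L_j}_\diamond\le1$, interleaved with arbitrary adaptive quantum operations.
The number of uses needed to implement $e^{T(\mathcal L_1+\mathcal L_2)}$ with error $\eps$
in every dimension is $\asymp T^{3/2}/\sqrt\eps$.
\end{mcor}
\begin{proof}
Channels have diamond norm $1$, so Strang's splitting with $n\ge T$ steps still has error
$O(T^3/n^2)$. Conversely, take $\mathcal L_j=-\frac i2[H_j,\cdot\,]$ and apply
Theorem~\ref{thm:main} with $h_1=h_2=\frac12$.
\end{proof}

\begin{rem*}
The lower bound already holds on $O(\log((1+T)/\eps))$ qubits. Some growth of the dimension
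is necessary, since an unknown unitary on $\CC^d$ can be inverted, up to a phase, with
$O(d^2)$ forward calls \cite{CMLZW}. It also matters that we ask for the channel itself. A
multiproduct formula is a linear combination of forward formulas, and it needs inverses only
to amplify its success probability. Theorem~\ref{thm:main} shows that this last step has no
cheap forward substitute.
\end{rem*}

The lower bound is the case $\Delta=0$ of a trade-off between queries and reversed time.

\begin{mthm}\label{thm:rev}
There is a constant $c_1>0$ with the following property. Suppose that an algorithm with
$k\ge1$ queries and reversed time $\Delta\le c_1T$ has error $\eps\le\frac1{20}$ in some
dimension $d\ge 2\lceil4k^2/\eps^2\rceil+1$. Then
\[ k\gtrsim\min\left\{\frac{\rho^2T^2}{\eps},\ \frac{\rho\,T^{3/2}}{\sqrt{\eps+\Delta}}\right\}. \]
\end{mthm}

For two terms of equal weight and $T\ge1$, this gives $\eps+\Delta\gtrsim\min\{T,T^3/k^2\}$.
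So at fixed precision, an algorithm with $T\polylog T$ queries reverses time for a total
duration of at least $T/\polylog T$.

We turn to Question 2. A \emph{random forward formula} is a probability distribution,
independent of $d$ and of the $H_j$, on words
\[ W=e^{-it_nH_{j_n}}\cdots e^{-it_1H_{j_1}},\qquad t_1,\dots,t_n\ge0 . \]
It implements the channel $Y\mapsto\EE[WYW^\dagger]$. Let $R(T,\eps)$ be the infimum of
$\EE[n]$ over such formulas with error $\eps$. For $\kappa>0$, put
\[ \nu_j=\min\big\{(h_j^2/\kappa)^{1/2},\ (h_j^2/\kappa)^{1/3}\big\},\qquad
   N(\kappa)=T\sum_{j=2}^L\nu_j . \]
The function $\kappa N(\kappa)$ increases continuously from $0$ to $\infty$.

\begin{mthm}\label{thm:rand}
There is a constant $\eps_0>0$ such that, for all $T\ge1$ and $0<\eps\le\eps_0$,
\[ R(T,\eps)\asymp1+N(\kappa_*),\qquad\text{where }\ \kappa_*N(\kappa_*)=\eps . \]
For equal weights, this reads
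$R(T,\eps)\asymp\min\{T^2/\eps,\ \sqrt L\,T^{3/2}/\sqrt\eps\}$.
\end{mthm}

The first expression in the minimum is the cost of Campbell's qDRIFT \cite{Cam}. For $L$
terms of norm one and time $t=T/L$, the second is $L^2t^{3/2}/\sqrt\eps$. The randomly
permuted second-order formula of Childs, Ostrander and Su \cite{COS} attains it when
$t/\eps\ge L^{2/3}$, and is therefore optimal in that range. Comparing with
Theorem~\ref{thm:main}, general algorithms save a factor $\asymp\sqrt L$ at high precision.

The idea behind Theorem~\ref{thm:rev} is to couple each term to an auxiliary level, in such a
way that the couplings cancel in $H$. The exact evolution never visits this level. A query of
duration $\delta$, however, spends a time of order $\delta^3$ there. This is the cubic cost
per factor of \cite{Bod}. We give the level a complex energy, which turns this cost into a
loss of norm that no unitary $U_s$ can restore. Cauchy's theorem then brings the loss back to
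real energies, much as in Wigner's causality bound \cite{Wig} and Dahlquist's second barrier
\cite{Dah}.

\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains a lemma from complex
analysis and a lemma on randomly driven evolutions. In Section~\ref{sec:gen}, we reduce an
algorithm to one amplitude and estimate the norm of a damped query.
Theorems~\ref{thm:main} and~\ref{thm:rev} are proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:rand} in Section~\ref{sec:rand}. We end with some questions in
Section~\ref{sec:Qs}.

\section{Preliminaries}\label{sec:prelim}

We use two properties of the diamond norm: it dominates the norm induced by the trace norm,
and errors add up under composition of channels. We also use that, if $K$ is Hermitian, $\Pi$
is an orthogonal projection and $v'=-i(K+\omega\Pi)v$, then
\begin{equation}\label{eq:energy}
 \frac{d}{ds}\norm{v}^2=2\Im\omega\cdot\norm{\Pi v}^2 .
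\end{equation}
For $\Im\omega\le0$, the matrix $e^{-it(K+\omega\Pi)}$ therefore has norm at most $1$ if
$t\ge0$, and at most $e^{\abs{t\Im\omega}}$ if $t<0$.

\subsection{Leaving the real axis}

Let $D=\{z\in\CC:\abs z\le1,\ \Im z\le0\}$. The point of the next lemma is that the loss is
linear in $\eta$.

\begin{lemma}\label{lem:disc}
Let $g$ be continuous on $D$ and holomorphic in its interior. Suppose that $\abs g\le1$ on
$D$ and $\abs{g-1}\le\eta$ on $[-1,1]$. Then there is $z$ with $\abs z=1$ and
$\Im z\le-\frac12$ such that $\Re g(z)\ge1-5\eta$.
\end{lemma}
\begin{proof}
Consider $\varphi(z)=(z-\frac i2)^{-1}(1+\frac{iz}2)^{-1}$. Its poles $\frac i2$ and $2i$ lie
outside $D$, and $\abs\varphi\le2$ on $[-1,1]$. For $z=e^{i\theta}$ we have
$\varphi(z)\,dz=i\abs{z-\frac i2}^{-2}d\theta$. Cauchy's theorem for $(1-g)\varphi$ gives
\[ \left|\int_\pi^{2\pi}\frac{1-g(e^{i\theta})}{\abs{e^{i\theta}-\frac i2}^2}\,d\theta\right|
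   =\left|\int_{-1}^1(1-g)\varphi\,dx\right|\le4\eta . \]
Since $1-\Re g\ge0$ and $\abs{e^{i\theta}-\frac i2}^2\le\frac94$, the integral of $1-\Re g$
over the half-circle is at most $9\eta$. The arc where $\Im z\le-\frac12$ has length
$\frac{2\pi}3>2$, so it contains a suitable point.
\end{proof}

\subsection{Randomly driven evolutions}

Let $K$ and $G(s)$, $0\le s\le M$, be Hermitian of norm at most $1$, with $G$ piecewise
constant. Let $y\colon[0,M]\to\mathbb R$ be piecewise affine with finitely many jumps, and
$y(0)=0$. We write $U_y$ for the unitary evolution driven by $G(s)\,ds+K\,dy(s)$, where a jump
of size $t$ contributes a factor $e^{-itK}$. Let $\mathcal U_y$ be the associated channel, and
$\norm{dy}$ the total variation of $y$.

\begin{lemma}[Averaging]\label{lem:avg}
If $y$ is random and $\EE\,y(s)=0$ for all $s$, then
\[ \norm{\EE\,\mathcal U_y-\mathcal U_0}_\diamond\lesssim
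 \EE\min\big\{\norm{dy}^2,\ \ y(M)^2+(M+M^2)\norm y_\infty^2\big\}. \]
\end{lemma}
\begin{proof}
Put $U(r)=U_{ry}$ for $0\le r\le1$. Duhamel's formula gives $\norm{U'}\le\norm{dy}$ and
$\norm{U''}\le\norm{dy}^2$. On the other hand, a change of frame gives
\[ U(r)=e^{-iry(M)K}\;\mathcal T\!\exp\left(-i\int_0^Me^{iry(s)K}\,G(s)\,e^{-iry(s)K}\,ds\right). \]
The first two $r$-derivatives of the integrand have norm at most $2\norm y_\infty$ and
$4\norm y_\infty^2$. Hence $\norm{U'}^2+\norm{U''}\lesssim y(M)^2+(M+M^2)\norm y_\infty^2$.
The same formula shows that $U'(0)$ is linear in $y$, so it has mean zero. We conclude by
Taylor's formula, since
$\norm{\partial_r^2\,\mathcal U_{ry}}_\diamond\le2\norm{U'}^2+2\norm{U''}$.
\end{proof}

\section{Generalities on query algorithms}\label{sec:gen}

\subsection{From a channel to an amplitude}

The channel of an algorithm involves both $V$ and $V^\dagger$, and only $V$ behaves well at
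complex energies. We would like to pair $V$ with the final state of the workspace, but this
state may depend on the $H_j$. In large dimension, the hybrid argument of Bennett, Bernstein,
Brassard and Vazirani \cite{BBBV} removes the dependence.

\begin{lemma}\label{lem:amp}
Consider an algorithm with $k$ queries and error $\eps$ in dimension
$d\ge2\lceil4k^2/\eps^2\rceil+1$. There are a plane $P\subset\CC^d$ with orthonormal basis
$\ket0,\ket1$, and vectors $\xi,\zeta\in\CC^d\otimes\mathcal W$ of norm at most $1$, such that
\[ \big|\langle\zeta,V\xi\rangle-\bra0e^{-iTH}\ket0\big|\le2\eps \]
for all Hermitian $H_1,\dots,H_L$ of norm at most $1$ that vanish on $P^\perp$.
\end{lemma}
\begin{proof}
Let $m=\lceil4k^2/\eps^2\rceil$. Choose a unit vector $\ket r$ and planes $P_1,\dots,P_m$, all
mutually orthogonal. We also write $P_i$ for the projection onto $P_i\otimes\mathcal W$. Let
$\ket{w_0}$ be the initial state of the workspace.

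Run the algorithm on $\ket r\ket{w_0}$ with all $H_j=0$. Let $\psi_s$ be the state before the
$s$-th query, and $\psi$ the final state. As $\sum_i\sum_s\norm{P_i\psi_s}^2\le k$, the
Cauchy--Schwarz inequality gives a plane $P=P_i$ with $\sum_s\norm{P\psi_s}\le k/\sqrt m$. If
the $H_j$ vanish on $P^\perp$, switching on the queries one at a time gives
\[ \big\|V\ket r\ket{w_0}-\psi\big\|\le\sum_s\norm{(O_s-I)\psi_s}
   \le2\sum_s\norm{P\psi_s}\le\eps . \]
Set $\xi=\ket0\ket{w_0}$ and $\zeta=(\ket0\bra r\otimes I)\psi$. Neither depends on the $H_j$.
The channel $\mathcal E$ of the algorithm satisfies
\[ \bra0\,\mathcal E\big(\ket0\bra r\big)\,\ket r
   =\big\langle(\ket0\bra r\otimes I)V\ket r\ket{w_0},\ V\xi\big\rangle . \]
The right side is within $\eps$ of $\langle\zeta,V\xi\rangle$. Since $H\ket r=0$, the left
side is within $\eps$ of $\bra0e^{-iTH}\ket0$.
\end{proof}

\subsection{Long queries are damped}

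On the plane $P$, let $X=\ket0\bra1+\ket1\bra0$ and $\Pi=\ket1\bra1$. We need a bound in
operator norm, because the algorithm is free to feed any state to a query.

\begin{lemma}[Cubic loss]\label{lem:damp}
There is a constant $0<c_0\le1$ with the following property. Let $b,\delta>0$ with
$b\delta\le1$. Let $x\in\mathbb R$ with $\abs x\ge b/2$, and $\omega\in\CC$ with
$\Im\omega\le0$ and $\abs\omega\delta\le1$. Then
\[ \big\|e^{-it(xX+\omega\Pi)}\big\|\le\exp\big(-c_0\,b^2\delta^2\,\abs{\Im\omega}\,t\big)
   \qquad\text{for all }t\ge\delta . \]
\end{lemma}
\begin{proof}
\step First take $p\in[-1,1]$ and $q\in D$. Let $v=(v_0,v_1)$ solve $v'=-i(pX+q\Pi)v$ on
$[0,1]$, that is, $v_0'=-ipv_1$ and $v_1'=-ipv_0-iqv_1$. Then
\[ v_1''+iq\,v_1'+p^2v_1=0 . \]
The quantity $\int_0^1\abs{v_1}^2$ depends continuously on $p$, $q$ and the initial data
$(v_1(0),v_1'(0))$, and it is positive when these data are nonzero. By compactness and
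homogeneity,
\[ \int_0^1\abs{v_1}^2\ \gtrsim\ \abs{v_1(0)}^2+\abs{v_1'(0)}^2\ \ge\ \tfrac13\,p^2\norm{v(0)}^2, \]
where the last step uses $\abs{pv_0}\le\abs{v_1'}+\abs{v_1}$. By \eqref{eq:energy}, there is
an absolute constant $c>0$ such that
\[ \big\|e^{-i(pX+q\Pi)}\big\|\le\exp\big(-c\,p^2\abs{\Im q}\big). \]

\step Now let $\delta'=\min\{\delta,1/\abs x\}$, and cut $[0,t]$ into $\lceil t/\delta'\rceil$
pieces of equal length $\sigma\in[\delta'/2,\delta']$. The first step applies to each piece
with $p=x\sigma$ and $q=\omega\sigma$, and
$\abs p\ge\frac12\min\{\abs x\delta,1\}\ge b\delta/4$. Multiplying the bounds proves the lemma
with $c_0=\min\{1,c/16\}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:rev}}\label{sec:main}

\subsection{The lower bound}

We prove Theorem~\ref{thm:rev}. Take $P,\xi,\zeta$ from Lemma~\ref{lem:amp}.

\step We start by splitting the terms into two groups. There is a set $J$ of indices whose
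total weight $b$ satisfies $\rho/4\le b\le\frac12$. Indeed, if $h_1\ge\frac12$ we take
$J=\{2,\dots,L\}$. Otherwise we take the shortest initial segment of weight at least
$\frac14$. Put
\[ x_j=-\frac{1-b}2\quad(j\in J),\qquad x_j=\frac b2\quad(j\notin J), \]
so that $\sum_jh_jx_j=0$ and $\frac b2\le\abs{x_j}\le\frac12$.

Fix $\delta>0$ with $b\delta\le1$, and set $\gamma=\frac12\min\{1,1/\delta\}$ and
$\mu=c_0b^2\delta^2\gamma$. Note that $\mu\le\gamma\le\frac12$. For $z\in D$, define
\[ H_j(z)=x_jX+z(\gamma\Pi-\mu I)\ \text{ on }P,\qquad H_j(z)=0\ \text{ on }P^\perp . \]
Substituting these matrices in the circuit gives an operator $V(z)$, and
$f(z)=\langle\zeta,V(z)\xi\rangle$ is the restriction to $D$ of an entire function.

For $z\in[-1,1]$, the $H_j(z)$ are Hermitian of norm at most $1$. Their weighted sum is
$z(\gamma\Pi-\mu I)$ on $P$, which has $\ket0$ as an eigenvector with eigenvalue $-\mu z$.
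Hence
\begin{equation}\label{eq:real}
 \big|f(z)-e^{i\mu Tz}\big|\le2\eps\qquad\text{for }z\in[-1,1].
\end{equation}

\step Next we bound $f$ on $D$. On $P$ we have
$e^{-itH_j(z)}=e^{i\mu tz}\,e^{-it(x_jX+\gamma z\Pi)}$, and the scalar factor has modulus
$e^{\mu t\abs{\Im z}}$. For $t\ge\delta$, this gain is cancelled by Lemma~\ref{lem:damp} with
$\omega=\gamma z$; this is how $\mu$ was chosen. For the other values of $t$ we use
\eqref{eq:energy}. Altogether,
\[ \big\|e^{-itH_j(z)}\big\|\le
 \begin{cases}
  1&\text{if }t\ge\delta,\\
  e^{\mu\delta\abs{\Im z}}&\text{if }0\le t<\delta,\\
  e^{\gamma\abs t\abs{\Im z}}&\text{if }t<0.
 \end{cases} \]
Each query is a direct sum of such matrices, and the $U_s$ are unitary. Therefore
\begin{equation}\label{eq:complex}
 \abs{f(z)}\le\exp\big((\mu\delta k+\gamma\Delta)\abs{\Im z}\big)\qquad\text{for }z\in D.
\end{equation}

\step We compare the two estimates. Let $g(z)=e^{-i\mu Tz}f(z)$ and
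$\tau=\mu(T-\delta k)-\gamma\Delta$. By \eqref{eq:real} and \eqref{eq:complex}, we have
$\abs{g-1}\le2\eps$ on $[-1,1]$ and $\abs{g(z)}\le e^{-\tau\abs{\Im z}}$ on $D$. If $\tau>0$,
Lemma~\ref{lem:disc} applies and gives $e^{-\tau/2}\ge1-10\eps$. As $10\eps\le\frac12$, we get
$\tau\le30\eps$ in all cases. Dividing by $\mu$ and writing $C_0=60/c_0$, we obtain
\begin{equation}\label{eq:master}
 T\le\delta k+C_0\,\frac{\eps+\Delta}{b^2\delta^2}+C_0\,\frac{\eps}{b^2\delta}
 \qquad\text{whenever }0<\delta\le\frac1b .
\end{equation}

\step It remains to choose $\delta$. Let $c_1=1/(8C_0)$ and
\[ \delta=\max\left\{\sqrt{\frac{4C_0(\eps+\Delta)}{b^2T}},\ \frac{4C_0\,\eps}{b^2T}\right\}. \]
If $b\delta\le1$, each of the last two terms in \eqref{eq:master} is at most $T/4$. So
$k\ge T/(2\delta)$, which is the desired bound since $b\ge\rho/4$.

If $b\delta>1$, then $\eps+\Delta>T/(4C_0)$ or $\eps>bT/(4C_0)$. Since $\Delta\le c_1T$, both
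cases give $bT<8C_0\eps$. Then $\rho^2T^2/\eps\lesssim1\le k$, and the bound holds as well.
\hfill$\square$

\subsection{Matching upper bound}

Write $H=h_1H_1+\rho B$, where $B=\sum_{j\ge2}(h_j/\rho)H_j$. We cut $[0,T]$ into $n$ slots of
length $\theta=T/n$, and apply $B$ once per slot at a random moment. This is continuous qDRIFT
in the interaction picture \cite{BCSWW,RRW}; see also \cite{KG}.

\step In each slot, pick an independent uniform $u\in[0,1]$ and apply
\[ e^{-i(1-u)\theta h_1H_1}\;e^{-i\rho\theta B}\;e^{-iu\theta h_1H_1}. \]
This is $U_y$ for $G=H$, $K=B$, $M=\theta$ and
$y(s)=\rho\theta\,\mathbf 1_{s\ge u\theta}-\rho s$. We have $\EE\,y(s)=0$, $y(\theta)=0$,
$\norm y_\infty\le\rho\theta$ and $\norm{dy}=2\rho\theta$. By Lemma~\ref{lem:avg}, the error in
one slot is $\lesssim\rho^2\theta^2\min\{1,\theta\}$.

\step We implement $e^{-itB}$, for $t=\rho\theta$, by dynamical decoupling. Prepare a fresh
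ancilla in the state $\ket\phi=\sum_{j\ge2}\sqrt{h_j/\rho}\,\ket j$, and let
\[ K=\sum_{j\ge2}H_j\otimes\ket j\bra j,\qquad Z=I\otimes\big(2\ket\phi\bra\phi-I\big). \]
The operator $\frac12(K+ZKZ)$ maps $v\otimes\phi$ to $Bv\otimes\phi$. One Strang step for it is
\[ e^{-itK/4}\,Z\,e^{-itK/2}\,Z\,e^{-itK/4}. \]
This uses three forward queries, and implements $e^{-itB}$ with error
$\lesssim\min\{1,t^3\}\le\rho^2\theta^2\min\{1,\theta\}$.

\step In total we make $5n$ queries, and the error is $\lesssim\rho^2\min\{T^2/n,\,T^3/n^2\}$.
This is at most $\eps/2$ for some $n\lesssim1+\min\{\rho^2T^2/\eps,\ \rho T^{3/2}/\sqrt\eps\}$.
Drawing $u$ from a fine enough grid makes the workspace finite-dimensional, and adds at most
$\eps/2$ to the error. With Theorem~\ref{thm:rev}, this proves Theorem~\ref{thm:main}.
\hfill$\square$

\section{Random product formulas}\label{sec:rand}

In this section $T\ge1$ and $0<\kappa\le1$. Call an index $j\ge2$ \emph{frequent} if
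$h_j^2\ge\kappa$, and \emph{rare} otherwise. Thus
\[ \nu_j\ge1,\quad h_j^2=\kappa\nu_j^3\quad\text{($j$ frequent)},\qquad\qquad
   \nu_j<1,\quad h_j^2=\kappa\nu_j^2\quad\text{($j$ rare)}. \]
One should think of $\kappa$ as the error tolerated per exponential, and of $\nu_j$ as the
number of times $H_j$ is used per unit of time.

\subsection{A formula with one rate per term}

Frequent terms will be applied periodically, with independent random phases. Rare terms will
be sampled, as in stochastic sparsification \cite{OWC} and in composite channels \cite{HW}.

\begin{prop}\label{prop:up}
There is a random forward formula with expected length $\lesssim1+N(\kappa)$ and error
$\lesssim\kappa N(\kappa)$.
\end{prop}
\begin{proof}
We use $\lceil T\rceil$ independent blocks. After multiplying all $H_j$ by
$T/\lceil T\rceil\le1$, each block has to simulate time $1$. Define independent random
measures $m_2,\dots,m_L$ on $[0,1]$ as follows.
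\begin{itemize}[leftmargin=8mm]
\item If $j$ is frequent, let $n_j=\lceil\nu_j\rceil$ and pick a uniform $u_j\in[0,1]$. Put an
 atom of mass $h_j/n_j$ at each point $(i+u_j)/n_j$, for $0\le i<n_j$.
\item If $j$ is rare, then with probability $\nu_j$ put one atom of mass $\sqrt\kappa$ at a
 uniform point. Otherwise let $m_j=0$.
\end{itemize}
Almost surely, the atoms are at distinct points. We evolve under $h_1H_1$, and insert the
factor $e^{-itH_j}$ at each atom of $m_j$, where $t$ is its mass. The evolutions under $H_1$
merge across blocks, so a word with $a$ atoms in total has length at most $2a+1$. Moreover
$\EE[a]\le4N(\kappa)$.

To bound the error in a block, put $y_j(s)=m_j([0,s])-h_js$. Then $\EE\,y_j(s)=0$, and
\[ \EE\norm{y_j}_\infty^2\le
 \begin{cases}h_j^2/\nu_j^2=\kappa\nu_j&\text{if $j$ is frequent},\\
 \kappa\nu_j+h_j^2\le2\kappa\nu_j&\text{if $j$ is rare}.\end{cases} \]
Start from the exact evolution, and replace $h_j\,ds$ by $m_j$ for $j=2,\dots,L$ in turn. At
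step $j$, condition on $m_2,\dots,m_{j-1}$. Stretch each of their atoms into a time interval
of length equal to its mass, on which $y_j$ is held constant. We are then in the setting of
Lemma~\ref{lem:avg}, with $K=H_j$ and $M=1+\sum_{2\le i<j}m_i([0,1])$.

The variable $M$ is independent of $y_j$. Its mean is at most $2$, and its variance is at most
$\sum_{i\text{ rare}}\kappa\nu_i\le\sum_ih_i\le1$. So step $j$ changes the channel by
$\lesssim\kappa\nu_j$. We conclude by summing over $j$ and over the blocks.
\end{proof}

\subsection{Matching lower bound}

We now give each term its own auxiliary level. A formula has no workspace in which to shelter
an excitation from the damping, and this is why it pays more than a general algorithm.

\begin{prop}\label{prop:low}
There is a constant $\eps_0>0$ such that every random forward formula with expected length $k$
and error $\eps\le\eps_0$ satisfies $k\ge\frac15$ and $\kappa N(\kappa)\lesssim\kappa k+\eps$.
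\end{prop}
\begin{proof}
Add a basis vector $\ket r$ on which all $H_j$ vanish, and apply the channel to $\ket0\bra r$.
This shows that, for every instance and every unit vector $\ket0$,
\begin{equation}\label{eq:mean}
 \big|\EE\bra0W\ket0-\bra0e^{-iTH}\ket0\big|\le\eps .
\end{equation}

\step First we select one good word. For a set $J$ of indices, let $h_J$ be its total weight
and $t_J$ the total duration of the factors of $W$ with label in $J$. Apply \eqref{eq:mean} to
the scalars $H_j=\lambda\mathbf 1_{j\in J}$, for $0\le\lambda\le1$. We get
$\EE[1-\cos\lambda(t_J-h_JT)]\le\eps$. Since $1-\frac{\sin x}x\ge\frac17\min\{x^2,1\}$,
averaging over $\lambda$ gives
\[ \EE\min\{(t_J-h_JT)^2,\,1\}\le7\eps . \]
We use this for the set of all indices, and for the set of rare indices, which we call $J$
from now on.

Next, take $\CC^L$ with orthonormal basis $\ket0,\ket2,\dots,\ket L$. Let $\Pi=I-\ket0\bra0$
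and
\[ \ket{v_j}=\sum_{l=2}^L(\mathbf 1_{l=j}-h_l)\ket l,\qquad
   H_j(z)=\tfrac13\big(z\Pi+\ket{v_j}\bra0+\ket0\bra{v_j}\big). \]
We have $\norm{v_j}\le2$ and $\sum_jh_jv_j=0$. So for $z\in[-1,1]$ this is an admissible
instance, with $H\ket0=0$. For $z\in D$, every forward word $W(z)$ is a contraction by
\eqref{eq:energy}. Lemma~\ref{lem:disc} therefore applies to $g(z)=\EE\bra0W(z)\ket0$. It gives
a point $z$, with $\abs z=1$ and $\Im z\le-\frac12$, at which
$\EE[1-\Re\bra0W(z)\ket0]\le5\eps$.

Apply Markov's inequality, with factor $5$, to these three expectations and to the length. For
$\eps_0$ small, we get a word $W$, of length $n$ and total duration $S$, such that
\begin{equation}\label{eq:word}
 n\le5k,\quad\abs{S-T}\le6\sqrt\eps,\quad\abs{t_J-h_JT}\le6\sqrt\eps,\quad
 \Re\bra0W(z)\ket0\ge1-25\eps .
\end{equation}
In particular $S\ge T/2\ge\frac12$, so $n\ge1$ and $k\ge\frac15$.

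\step We follow the state along this word. Let $j(s)$ be the label in use at time
$s\in[0,S]$, and write the state issued from $\ket0$ as $\alpha(s)\ket0+\beta(s)$, with
$\beta=\sum_{l\ge2}\beta_l\ket l$. Then
\[ 3\alpha'=-i\langle v_{j(s)},\beta\rangle,\qquad
   3\beta_l'=-iz\beta_l-i(\mathbf 1_{j(s)=l}-h_l)\,\alpha . \]
Put $E_l=\int_0^S\abs{\beta_l}^2+\abs{\beta_l(S)}^2$. By \eqref{eq:energy} and
\eqref{eq:word},
\[ \norm{\beta(S)}^2+\tfrac23\abs{\Im z}\int_0^S\norm\beta^2=1-\abs{\alpha(S)}^2\le50\eps,
   \qquad\text{hence}\qquad\sum_lE_l\le150\eps . \]
On an interval of length between $\frac12$ and $3$, the function $\alpha$ varies by at most
$\frac23\int\norm\beta\lesssim\sqrt\eps$. Such an interval contains a point where
$\norm\beta^2\lesssim\eps$, and $\abs\alpha^2+\norm\beta^2\ge1-50\eps$ everywhere. So, for
$\eps_0$ small, on each interval of length at most $3$ the function $\alpha$ stays within
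$\frac12$ of a constant of modulus $1$. Consequently
\begin{equation}\label{eq:alpha}
 \left|\int_F\alpha\right|\ge\tfrac12\abs F
 \qquad\text{for every measurable $F\subset[0,S]$ of diameter at most $3$.}
\end{equation}
Integrating the equation for $\beta_l$ gives, for $s<s'$,
\begin{equation}\label{eq:beta}
 \left|\int_s^{s'}(\mathbf 1_{j=l}-h_l)\,\alpha\right|
 \le3\abs{\beta_l(s)}+3\abs{\beta_l(s')}+\int_s^{s'}\abs{\beta_l} .
\end{equation}

Call an interval $I$ \emph{$l$-quiet} if no factor with label $l$ starts or ends in its
interior. Then $\mathbf 1_{j=l}-h_l$ equals a constant $c$ on $I$, and $\abs c\ge h_l$ because
$h_l\le\frac12$. Suppose that $\abs I\le1$. Choose $s$ and $s'$ minimizing $\abs{\beta_l}$ on
the first and last thirds of $I$. The left side of \eqref{eq:beta} is at least
$\abs c\abs I/6$ by \eqref{eq:alpha}, and the right side is
$\lesssim\abs I^{-1/2}\big(\int_I\abs{\beta_l}^2\big)^{1/2}$. We find the cubic loss again:
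\begin{equation}\label{eq:cubic}
 \int_I\abs{\beta_l}^2\gtrsim c^2\abs I^3 .
\end{equation}
Let $k_l$ be the number of factors of $W$ with label $l$. In any partition of $[0,S]$ into
intervals, all but at most $2k_l$ are $l$-quiet.

\step Let $l$ be frequent. Cut $[0,S]$ into $\lceil S\nu_l\rceil$ equal intervals, whose length
lies between $1/(3\nu_l)$ and $1/\nu_l\le1$. By \eqref{eq:cubic}, each quiet one contributes
$\gtrsim h_l^2/\nu_l^3=\kappa$ to $E_l$. Hence $\kappa S\nu_l\lesssim\kappa k_l+E_l$, and
\begin{equation}\label{eq:freq}
 \kappa T\sum_{l\text{ frequent}}\nu_l\lesssim\kappa n+\eps .
\end{equation}

\step Let $l$ be rare. This time we cut $[0,S]$ into $\lceil S\rceil$ equal intervals, of
length between $\frac12$ and $1$. For such an interval $I$, let $t_{l,I}$ be the time spent on
the label $l$ during $I$. Let $E_{l,I}$ be the integral of $\abs{\beta_l}^2$ over $I$ and its
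neighbours, plus $\abs{\beta_l(S)}^2$ if $I$ is the last interval. Then
$\sum_IE_{l,I}\le3E_l$.

Apply \eqref{eq:beta} with $s$ and $s'$ minimizing $\abs{\beta_l}$ on the two neighbours of
$I$. If a neighbour is missing, take $s=0$ (where $\beta=0$) or $s'=S$. With \eqref{eq:alpha},
this gives $t_{l,I}\lesssim h_l+\sqrt{E_{l,I}}$. Since $h_l<\sqrt\kappa$, we get
\[ \sqrt\kappa\;t_{l,I}\lesssim\kappa+E_{l,I} . \]
The term $\kappa$ can be dropped when $I$ is $l$-quiet. Indeed, either $t_{l,I}=0$, or
$c=1-h_l\ge\frac12$ and \eqref{eq:cubic} gives $E_{l,I}\gtrsim1\ge\sqrt\kappa\,t_{l,I}$. Summing
over $I$ and over the rare $l$ yields $\sqrt\kappa\,t_J\lesssim\kappa n+\eps$. By
\eqref{eq:word} and $n\ge1$,
\[ \kappa T\sum_{l\text{ rare}}\nu_l=\sqrt\kappa\,h_JT\le\sqrt\kappa\,t_J+6\sqrt{\kappa\eps}
   \lesssim\kappa n+\eps . \]
Adding \eqref{eq:freq} and using $n\le5k$ proves the proposition.
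\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rand}]
Write $\Phi(\kappa)=\kappa N(\kappa)$. From the definition of $\nu_j$, for all $\kappa>0$ and
$r\ge1$,
\[ \Phi(r^2\kappa)\ge r\,\Phi(\kappa)\qquad\text{and}\qquad N(\kappa/r^2)\le r\,N(\kappa). \]
Let $C\ge1$ bound the implicit constants in Propositions~\ref{prop:up} and~\ref{prop:low}.

For the upper bound, let $\kappa'=\min\{\kappa_*,1\}$ and apply Proposition~\ref{prop:up} with
$\kappa=\kappa'/C^2$. The error is at most $C\Phi(\kappa)\le\Phi(\kappa')\le\eps$, and the
expected length is $\lesssim1+N(\kappa')$. This suffices, since $N(1)=\Phi(1)\le\eps$ when
$\kappa_*>1$.

For the lower bound, let $\kappa=4C^2\kappa_*$. If $\kappa\le1$, Proposition~\ref{prop:low}
gives $2C\eps\le\Phi(\kappa)\le C(\kappa k+\eps)$, so $k\ge\eps/\kappa=N(\kappa_*)/(4C^2)$. If
$\kappa>1$, then $N(\kappa_*)=\eps/\kappa_*\le4C^2$. In both cases $k\ge\frac15$, so
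$k\gtrsim1+N(\kappa_*)$.

For equal weights, $\Phi(\kappa)\asymp T\min\{\kappa^{1/2},L^{1/3}\kappa^{2/3}\}$. Solving
$\Phi(\kappa_*)=\eps$ and using $N(\kappa_*)=\eps/\kappa_*$ gives the last claim.
\end{proof}

\section{Further questions}\label{sec:Qs}

The algorithm of Section~\ref{sec:main} queries the labels in superposition, while the
formulas of Section~\ref{sec:rand} have no workspace at all. The two costs agree for bounded
$L$. For large $L$, there is a natural model in between.

\begin{adjustwidth}{4mm}{4mm}
\textbf{Question A.} Suppose that the label of each query is chosen classically, but a quantum
workspace is allowed. Is the factor $\sqrt L$ of Theorem~\ref{thm:rand} still necessary?
\end{adjustwidth}

We have matched Theorem~\ref{thm:rev} only for $\Delta\lesssim\eps$. At the other end, for
$\Delta\asymp T$ and two terms of equal weight, its bound becomes linear in $T$.

\begin{adjustwidth}{4mm}{4mm}
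\textbf{Question B.} For $1\le\Delta\le T$, can two terms be simulated with reversed time
$\Delta$ and $T^{3/2}\Delta^{-1/2}\polylog(T/\eps)$ queries?
\end{adjustwidth}

Finally, in dimension $d$ one may combine \cite{MDK} with the inversion algorithm of
\cite{CMLZW}. This simulates two terms with $d^2\,T\polylog(T/\eps)$ forward queries.

\begin{adjustwidth}{4mm}{4mm}
\textbf{Question C.} Is the forward cost of two terms in dimension $d$ equal to
$\min\{d^2T,\ T^{3/2}/\sqrt\eps\}$, up to logarithmic factors?
\end{adjustwidth}

\begin{thebibliography}{CMLZW}\small

\bibitem[ACCGL]{ACCGL} R.~R.~Allen, M.~C.~Caro, Y.~Chen, T.~Gur and A.~Lowe.
The power of time reversal in Hamiltonian property testing. arXiv:2610.04996 (2026).

\bibitem[BACS]{BACS} D.~W.~Berry, G.~Ahokas, R.~Cleve and B.~C.~Sanders.
Efficient quantum algorithms for simulating sparse Hamiltonians.
\emph{Comm. Math. Phys.} 270 (2007).

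\bibitem[BBBV]{BBBV} C.~H.~Bennett, E.~Bernstein, G.~Brassard and U.~Vazirani.
Strengths and weaknesses of quantum computing. \emph{SIAM J. Comput.} 26 (1997).

\bibitem[BCCKS]{BCCKS} D.~W.~Berry, A.~M.~Childs, R.~Cleve, R.~Kothari and R.~D.~Somma.
Exponential improvement in precision for simulating sparse Hamiltonians. \emph{STOC} (2014).

\bibitem[BCSWW]{BCSWW} D.~W.~Berry, A.~M.~Childs, Y.~Su, X.~Wang and N.~Wiebe.
Time-dependent Hamiltonian simulation with $L^1$-norm scaling. \emph{Quantum} 4 (2020).

\bibitem[Bod]{Bod} C.~Bodart.
Intermediate geodesic growth in virtually nilpotent groups. arXiv (2023).

\bibitem[Cam]{Cam} E.~Campbell.
Random compiler for fast Hamiltonian simulation. \emph{Phys. Rev. Lett.} 123 (2019).

\bibitem[CL]{CL} A.~M.~Childs and T.~Li.
Efficient simulation of sparse Markovian quantum dynamics. arXiv:1611.05543 (2016).

\bibitem[CMLZW]{CMLZW} Y.-A.~Chen, Y.~Mo, Y.~Liu, L.~Zhang and X.~Wang.
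Quantum algorithm for reversing unknown unitary evolutions. arXiv (2024).

\bibitem[COS]{COS} A.~M.~Childs, A.~Ostrander and Y.~Su.
Faster quantum simulation by randomization. \emph{Quantum} 3 (2019).

\bibitem[Dah]{Dah} G.~Dahlquist.
A special stability problem for linear multistep methods. \emph{BIT} 3 (1963).

\bibitem[ELZ]{ELZ} F.~Escudero Guti\'errez, J.~Lee and S.~Zur.
Hamiltonian locality testing and certification do not achieve the Heisenberg limit.
arXiv:2610.03205 (2026).

\bibitem[HW]{HW} M.~Hagan and N.~Wiebe.
Composite quantum simulations. \emph{Quantum} 7 (2023).

\bibitem[KG]{KG} L.~Kim and L.~P.~Garc\'ia-Pintos.
Randomized product formulas beyond optimal deterministic scaling. arXiv:2608.07720 (2026).

\bibitem[LKW]{LKW} G.~H.~Low, V.~Kliuchnikov and N.~Wiebe.
Well-conditioned multiproduct Hamiltonian simulation. arXiv:1907.11679 (2019).

\bibitem[Llo]{Llo} S.~Lloyd. Universal quantum simulators. \emph{Science} 273 (1996).

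\bibitem[MDK]{MDK} K.~Murota, J.~W.~Dai and B.~Koczor.
Product formulae with exponentially improved overhead. arXiv:2611.37887 (2026).

\bibitem[OWC]{OWC} Y.~Ouyang, D.~R.~White and E.~T.~Campbell.
Compilation by stochastic Hamiltonian sparsification. \emph{Quantum} 4 (2020).

\bibitem[RRW]{RRW} A.~Rajput, A.~Roggero and N.~Wiebe.
Hybridized methods for quantum simulation in the interaction picture. \emph{Quantum} 6 (2022).

\bibitem[She]{She} Q.~Sheng.
Solving linear partial differential equations by exponential splitting.
\emph{IMA J. Numer. Anal.} 9 (1989).

\bibitem[Str]{Str} G.~Strang.
On the construction and comparison of difference schemes. \emph{SIAM J. Numer. Anal.} 5 (1968).

\bibitem[Suz]{Suz} M.~Suzuki.
General theory of fractal path integrals with applications to many-body theories and
statistical physics. \emph{J. Math. Phys.} 32 (1991).

\bibitem[TW]{TW} E.~Tang and J.~Wright.
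Amplitude amplification and estimation require inverses. arXiv:2507.23787 (2025).

\bibitem[Wig]{Wig} E.~P.~Wigner.
Lower limit for the energy derivative of the scattering phase shift. \emph{Phys. Rev.} 98 (1955).

\bibitem[ZAH]{ZAH} A.~Zlokapa, R.~R.~Allen and A.~W.~Harrow.
Optimal lower bounds for Hamiltonian simulation. arXiv:2607.19852 (2026).

\end{thebibliography}
\end{document}
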